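\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ao}{\mathring{A}}
\newcommand{\Rmb}{\overline{Rm}}
\newcommand{\Ricb}{\overline{Ric}}
\newcommand{\nb}{\bar{\nabla}}

\begin{document}
\title{Pinched hypersurfaces in a background evolving by Ricci flow:\\ a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sheng and Yu showed that a suitably pinched hypersurface, moving by mean curvature inside an almost spherical manifold that moves by normalized Ricci flow, either contracts to a round point or tends to a totally geodesic sphere. We give a short, self-contained proof. One application of the scalar maximum principle yields both the decay of the tracefree second fundamental form and the gradient estimate. The proof uses no $L^p$ estimates, no Stampacchia iteration and no blow-up sequences.
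\end{abstract}

{\footnotesize \textbf{Keywords}: mean curvature flow, normalized Ricci flow, curvature pinching, maximum principle}

\section{Introduction}

Let $(N^{n+1},\bar g_0)$, $n\ge2$, be a closed connected Riemannian manifold, and let $X_0:M^n\to N^{n+1}$ be an immersion of a closed connected manifold with a unit normal field $\nu$. We study the system
\begin{equation}\label{flow}
\left\{
\begin{aligned}
\partial_tX&=-H\nu, & X(\cdot,0)&=X_0,\\
\partial_t\bar g&=-2\Ricb+\frac{2\bar r}{n+1}\bar g, & \bar g(0)&=\bar g_0.
\end{aligned}
\right.
\end{equation}
Here $\bar r$ is the mean value of the scalar curvature of $\bar g(t)$. The normal $\nu$, the second fundamental form $A$ and the mean curvature $H$ of $M_t=X(M,t)$ are computed in $\bar g(t)$.

For a fixed background, the basic convergence theorems are due to Huisken \cite{Hu1,Hu3,Hu4}. The last of these papers treats pinched hypersurfaces of the sphere. In a Ricci flow background, evolution equations and monotonicity formulas were obtained by Lott \cite{Lo} and by Magni, Mantegazza and Tsatis \cite{MMT}. Sheng and Yu \cite{SY} carried Huisken's result in the sphere over to \eqref{flow}. Our purpose is to give a simpler proof of their theorem. Write $I_{\alpha\beta\gamma\delta}=\bar g_{\alpha\gamma}\bar g_{\beta\delta}-\bar g_{\alpha\delta}\bar g_{\beta\gamma}$.

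\begin{thm}[Sheng--Yu]\label{main}
For each $n\ge2$ there is $\varepsilon_0\in(0,\frac1{4(n+1)}]$ with the following property. Suppose that $\bar g_0$ satisfies
\begin{equation}\label{amb}
|\Rmb-I|\le\varepsilon_0,\qquad |\nb\Rmb|\le\varepsilon_0,
\end{equation}
and that $M_0$ satisfies
\begin{equation}\label{pinch}
|A|^2\le\alpha_nH^2+1,\qquad \alpha_2=\frac{11}{16},\quad \alpha_n=\frac4{4n-3}\ \ (n\ge3).
\end{equation}
Let $[0,T)$ be the maximal interval of existence for \eqref{flow}. Then one of the following holds.

$(1)$ $T<\infty$, $\max_{M_t}|H|\to\infty$, and $M_t$ shrinks to a round point $p\in N$. More precisely, in normal coordinates of $\bar g(T)$ centered at $p$, the maps $X(\cdot,t)/\sqrt{2n(T-t)}$ converge in $C^\infty$ to a diffeomorphism of $M$ onto the unit sphere.

$(2)$ $T=\infty$, and $X(\cdot,t)$ converges in $C^\infty$ to a totally geodesic immersion of a round sphere into the spherical space form $(N,\lim_{t\to\infty}\bar g(t))$. If $N$ is simply connected, the limit is an embedding onto an equator.
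\end{thm}

The main difficulty is to show that the tracefree part $\Ao$ of $A$ satisfies $|\Ao|^2\le CW^{1-\sigma}$ for some $\sigma>0$, where $W$ is comparable to $1+H^2$. The equation for $|\Ao|^2/W^{1-\sigma}$ has a reaction term with the unfavorable coefficient $2\sigma|A|^2$. Following Huisken, Sheng and Yu overcome it by an integrated Simons identity, $L^p$ bounds, a Sobolev inequality and Stampacchia iteration. They then prove a separate gradient estimate.

In a fixed background there are other routes. For convex hypersurfaces, Andrews \cite{An} uses convex geometry and parabolic regularity theory. In the sphere, Baker and Nguyen \cite{BN} start from a pointwise gradient estimate modeled on that of Huisken and Sinestrari \cite[Theorem 6.1]{HS}. They continue with second derivative estimates, a blow-up limit, the strong maximum principle and the classification of submanifolds with parallel second fundamental form. The recent round point theorems in \cite{Ch,NV} also pass through blow-up limits and rigidity theorems.

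We work instead with the single function
\[
U=|\Ao|^2+\eta\,\frac{|\nabla A|^2}{W},\qquad \eta>0\text{ small}.
\]
Since $M_t$ has positive sectional curvature, the Ricci identity gives the pointwise bound $|\nabla^2A|\ge cW|\Ao|$. Diffusion of the second summand of $U$ therefore produces a negative multiple of $W|\Ao|^2$, while diffusion of the first produces a negative multiple of $|\nabla A|^2$. Together they give a term $-cWU$, which outweighs $2\sigma|A|^2U$. The maximum principle then bounds $\Ao$ and $\nabla A$ at once.

The quotient $|\nabla A|^2/W$ comes from \cite{HS,BN}, where the term $|\nabla^2A|^2$ is used only to absorb a cross term. Commutation of derivatives is also the source of coercivity in the integral method; see \cite{Hu1,LN}. To our knowledge, the new step is to retain part of $|\nabla^2A|^2$ and use it pointwise in this way. The preservation of \eqref{pinch} and the use of Myers' theorem follow \cite{Hu4,SY}. For the background we add $|\nb\Rmb|^2$ to a multiple of the squared tracefree curvature, as in \cite{Ha,SY}. A continuity argument replaces the appeals in \cite{SY} to the estimates of \cite{Hu2} and to Perelman's noncollapsing theorem. No result of \cite{SY}, and no convergence theorem for either flow, is assumed.

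Section 2 controls the background, derives the evolution equations and shows that \eqref{pinch} persists. Section 3 contains the estimate for $U$. Theorem \ref{main} is deduced from it in Section 4.

\section{Preliminaries and Evolution Equations}

Barred quantities belong to $(N,\bar g(t))$, and unbarred ones to $M$ with the induced metric $g(t)$. In orthonormal frames along $M$ we take $e_0=\nu$, let Latin indices run from $1$ to $n$, and write $h_{ij}=\langle\nb_{e_i}\nu,e_j\rangle$ for the components of $A$. We set $\Lc=\partial_t-\Delta$, and $\nabla_t$ denotes the time derivative in evolving orthonormal frames, so that $\nabla_tg=0$. Put
\[
\kappa(t)=\frac{\bar r}{n(n+1)},\qquad E=\Rmb-\kappa I,\qquad S=\Ricb-n\kappa\bar g .
\]
Then $S$ is a trace of $E$, and $\partial_t\bar g=-2S$. In Sections 2 and 3 the positive constants $c,C$ depend only on $n$, while $C'$ and $C_k$ may also depend on the initial data. We decrease $\varepsilon_0$ finitely many times, depending only on $n$.

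We take for granted short time existence, the standard evolution equations quoted below, and two further facts. The Ricci flow continues as long as its curvature stays bounded \cite[\S14]{Ha}. Metrics $g(s)$ on a closed manifold converge in $C^\infty$ to a metric as $s\to\infty$ if $|\nabla^k\partial_sg|$ decays exponentially for each $k\ge0$ \cite[Appendix A]{Br}.

The usual Bernstein induction will handle the higher derivatives for both flows.

\begin{lm}\label{induct}
Let $g(s)$, $s\ge s_0$, be metrics on a closed manifold, let $\gamma>0$, and let $u_1,u_2,\dots$ be smooth nonnegative functions with $u_1=O(e^{-\gamma s})$. Suppose that
\[
(\partial_s-\Delta)u_k\le-2u_{k+1}+C_k(u_k+e^{-\gamma s})
\]
for each $k\ge1$ such that $u_1,\dots,u_{k-1}$ are $O(e^{-\gamma s})$. Then $u_k=O(e^{-\gamma s})$ for all $k$.
\end{lm}

\begin{proof}
Let $k\ge2$ and assume the conclusion for smaller indices. Then $v=u_k+(\frac12C_k+\gamma)u_{k-1}$ satisfies
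\[
(\partial_s-\Delta)v\le-2\gamma u_k+O(e^{-\gamma s})=-2\gamma v+O(e^{-\gamma s}).
\]
The maximum principle gives $v=O(e^{-\gamma s})$.
\end{proof}

\begin{thm}\label{background}
If \eqref{amb} holds with $\varepsilon_0$ small, then $\bar g(t)$ exists for all $t\ge0$, and
\[
|\kappa-1|\le C\varepsilon_0,\qquad |E|+|\nb E|\le C\varepsilon_0e^{-t},\qquad |\nb^kE|\le C_ke^{-t}\quad(k\ge2).
\]
Moreover, $\bar g(t)$ converges in $C^\infty$ to a metric $\bar g_\infty$ of constant positive curvature.
\end{thm}

\begin{proof}
Put $\bar K=\bar R/(n(n+1))$ and $Z=\Rmb-\bar KI$. Let $z$ be the Ricci contraction of $Z$, which is tracefree. We first work on a time interval starting at $0$ on which $|\Rmb-I|\le\varepsilon_*$, where $\varepsilon_*=\varepsilon_*(n)$ is small. There $\bar K$ and $\kappa$ are within $\varepsilon_*$ of $1$ and $|Z|\le\varepsilon_*$. By Myers' theorem the diameter of $N$ is at most $C$. Hamilton's equations (see \cite[\S\S7, 13]{Ha} and \cite{Br}), after normalization, give
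\begin{gather}
(\nb_t-\bar\Delta)\Rmb=Q(\Rmb)-2n\kappa\Rmb,\notag\\
(\partial_t-\bar\Delta)|\nb^k\Rmb|^2\le-2|\nb^{k+1}\Rmb|^2+C(n,k)\sum_{i+j=k}|\nb^i\Rmb||\nb^j\Rmb||\nb^k\Rmb|,\label{shi}
\end{gather}
where
\[
Q(R)_{\alpha\beta\gamma\delta}=R_{\alpha\beta\xi\zeta}R_{\gamma\delta\xi\zeta}+2R_{\alpha\xi\gamma\zeta}R_{\beta\xi\delta\zeta}-2R_{\alpha\xi\delta\zeta}R_{\beta\xi\gamma\zeta}.
\]

\textit{Step 1.} Expanding $Q$ and using the first Bianchi identity, we get
\[
Q(\bar KI+Z)=2n\bar K^2I+2\bar K\,z\wedge\bar g+Q(Z),
\]
where $(z\wedge\bar g)_{\alpha\beta\gamma\delta}=z_{\alpha\gamma}\bar g_{\beta\delta}+z_{\beta\delta}\bar g_{\alpha\gamma}-z_{\alpha\delta}\bar g_{\beta\gamma}-z_{\beta\gamma}\bar g_{\alpha\delta}$. We have $\langle Z,I\rangle=0$, $\langle Z,z\wedge\bar g\rangle=4|z|^2$ and $|z\wedge\bar g|^2=4(n-1)|z|^2$. So $\langle Z,z\wedge\bar g\rangle\le(n-1)|Z|^2$ by Cauchy--Schwarz, and for small $\varepsilon_*$
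\begin{align*}
(\partial_t-\bar\Delta)|Z|^2&\le-2|\nb Z|^2+\big(4(n-1)\bar K-4n\kappa+C|Z|\big)|Z|^2\\
&\le-2|\nb Z|^2-2|Z|^2 .
\end{align*}
The contracted Bianchi identity $\operatorname{div}z=\frac{n-1}{2(n+1)}d\bar R$ shows that $|\nb\Rmb|\le C|\nb Z|$. By \eqref{shi} with $k=1$, the function $F=|Z|^2+c|\nb\Rmb|^2$ therefore satisfies $(\partial_t-\bar\Delta)F\le-2F$ for small $c$. Hence
\[
|Z|+|\nb\Rmb|\le C\varepsilon_0e^{-t}.
\]

\textit{Step 2.} Since $\kappa$ is the mean of $\bar K$, the diameter bound gives $|\bar K-\kappa|\le C\varepsilon_0e^{-t}$. Thus $|E|+|\nb E|\le C\varepsilon_0e^{-t}$. The volume of $N$ is constant and
\[
\frac d{dt}\int_N\bar R\,d\bar\mu=\int_N\langle2\Ricb-\bar R\bar g,S\rangle\,d\bar\mu,
\]
so $|\kappa'|\le C\varepsilon_0e^{-t}$. It follows that $|\kappa-1|+|\Rmb-I|\le C\varepsilon_0$, with $C$ independent of the time interval. If $C\varepsilon_0<\varepsilon_*$, then $|\Rmb-I|$ never reaches $\varepsilon_*$. So the flow exists, and these bounds hold, for all time.

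\textit{Step 3.} By \eqref{shi}, Lemma \ref{induct} applies to $u_k=|\nb^k\Rmb|^2=|\nb^kE|^2$ with $\gamma=2$. Hence $\partial_t\bar g=-2S$ decays exponentially with all its derivatives, and $\bar g(t)$ converges. The limit has constant curvature because $E\to0$.
\end{proof}

From now on $\varepsilon_0$ is so small that $n\kappa\ge n-\frac12$. We use $*$ for linear combinations of contractions with universal coefficients, in which ambient tensors are evaluated on tangent vectors and $\nu$.

\begin{lm}\label{evol}
Under \eqref{flow},
\begin{gather}
\big|\Lc H-(|A|^2+n\kappa)H\big|\le C\varepsilon_0e^{-t}(1+|A|),\label{eH}\\
\big|\Lc|A|^2+2|\nabla A|^2-2|A|^4-4\kappa H^2+2n\kappa|A|^2\big|\le C\varepsilon_0e^{-t}(1+|A|^2),\label{eA}
\end{gather}
and for $k\ge1$
\begin{multline}\label{ek}
\Lc|\nabla^kA|^2\le-2|\nabla^{k+1}A|^2\\
+C(n,k)|\nabla^kA|\Big(\sum_{i+j+l=k}|\nabla^iA||\nabla^jA||\nabla^lA|+|\nabla^kA|+\mathcal E_k\Big).
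\end{multline}
Here $\mathcal E_k$ is the sum of all products $|\nb^lE||\nabla^{j_1}A|\cdots|\nabla^{j_q}A|$ with $q\ge0$ and $l+(j_1+1)+\dots+(j_q+1)=k+1$.
\end{lm}

\begin{proof}
The time derivatives of $g$ and $A$ are sums of two contributions, one from moving $X$ and one from varying $\bar g$. With $\bar g$ fixed we have $\partial_tg=-2HA$ and, by \cite[\S3]{Hu3},
\begin{align*}
\partial_th_{ij}={}&\Delta h_{ij}-2Hh_{ip}h_{pj}+(|A|^2+\bar R_{00})h_{ij}+2\bar R_{ipjq}h_{pq}\\
&-\bar R_{ipqp}h_{qj}-\bar R_{jpqp}h_{qi}+\nb\Rmb*\nu .
\end{align*}
With $X$ fixed, the variations of the unit conormal and of the Christoffel symbols give
\[
\partial_tg_{ij}=-2S_{ij},\qquad \partial_th_{ij}=-S_{00}h_{ij}+\nb_iS_{j0}+\nb_jS_{i0}-\nb_0S_{ij}.
\]
Adding the two and substituting $\Rmb=\kappa I+E$, we obtain $\partial_tg=-2HA-2S|_{TM}$ and
\begin{equation}\label{eh}
(\nabla_t-\Delta)A=|A|^2A+\kappa(2Hg-nA)+E*A+\nb E*\nu .
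\end{equation}
Together with Theorem \ref{background}, this gives \eqref{eH} and \eqref{eA}.

For a tensor $B$ on $M$ we have $[\nabla_t-\Delta,\nabla]B=F*\nabla B+\nabla F*B$, where $F$ stands for $\partial_tg$ or the curvature tensor of $g$. Both are of the form $A*A+\kappa\,g*g+E*\nu$, the latter by the Gauss equation. Differentiating a factor $\nb^lE$ along $M$ produces $\nb^{l+1}E$ and $\nb^lE*A$. So \eqref{ek} follows by differentiating \eqref{eh} $k$ times and pairing with $\nabla^kA$.
\end{proof}

The next inequality is Huisken's \cite{Hu1,Hu3}.

\begin{lm}\label{kato}
If $0<a<\frac3{n+2}$, then $|\nabla A|^2-a|\nabla H|^2\ge c|\nabla A|^2-C|E|^2$, where $c,C$ depend on $n$ and $a$.
\end{lm}

\begin{proof}
By the Codazzi equation, $\nabla A$ differs from a totally symmetric tensor $B$ by a term of norm at most $C|E|$. Let $w$ be the trace of $B$. The component of $B$ orthogonal to the tracefree symmetric tensors is $\frac1{n+2}(w_ig_{jk}+w_jg_{ik}+w_kg_{ij})$, whose squared norm is $\frac3{n+2}|w|^2$. Hence $\sqrt{3/(n+2)}\,|\nabla H|\le|\nabla A|+C|E|$. Now square and use Young's inequality.
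\end{proof}

The pair $(a,b)=(\alpha_n,1)$ satisfies
\begin{equation}\label{adm}
a<\frac3{n+2},\qquad (2n-b)a>2,\qquad 1\le b<2.
\end{equation}
Indeed, $(2n-1)\alpha_n$ equals $\frac{33}{16}$ for $n=2$ and $\frac{8n-4}{4n-3}$ for $n\ge3$. Fix $\theta=\theta(n)>0$ so small that $(\alpha_n+\theta,1+\theta)$ also satisfies \eqref{adm}, and define
\[
W=(\alpha_n+\theta)H^2+1+\theta-|A|^2,\qquad V=2(|A|^2-n+1).
\]

\begin{lm}\label{preserve}
If $\varepsilon_0$ is small, then \eqref{pinch} holds on $[0,T)$. The functions $W$, $1+H^2$ and $1+|A|^2$ are comparable, with constants depending only on $n$, and
\begin{equation}\label{eW}
\Lc W\ge c|\nabla A|^2+VW .
\end{equation}
\end{lm}

\begin{proof}
Let $(a,b)$ be either of the two pairs, and put $w=aH^2+b-|A|^2$. We use \eqref{eH}, \eqref{eA}, Lemma \ref{kato} and $|\kappa-1|\le C\varepsilon_0$, and then substitute $|A|^2=aH^2+b-w$. This gives
\begin{align*}
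\Lc w\ge{}&c|\nabla A|^2+2|A|^2(w-b)+2n|A|^2+2(na-2)H^2-C\varepsilon_0(1+|A|^2)\\
={}&c|\nabla A|^2+2(|A|^2-n+b)w\\
&+2b(n-b)+2\big((2n-b)a-2\big)H^2-C\varepsilon_0(1+|A|^2).
\end{align*}
By \eqref{adm}, the first two terms on the last line add up to at least $c(1+H^2)$. Also $1+|A|^2\le3(1+H^2)-w$. So for small $\varepsilon_0$
\[
\Lc w\ge c|\nabla A|^2+\big(2(|A|^2-n+b)+C\varepsilon_0\big)w .
\]
For $(a,b)=(\alpha_n,1)$ the maximum principle gives $w\ge0$, which is \eqref{pinch}. Hence $W\ge\theta(1+H^2)$, and the comparability follows. The second pair now gives \eqref{eW}.
\end{proof}

\section{The pinching and gradient estimates}

In this section we bound $\Ao$ and $\nabla A$ by comparing one function with one barrier.

\begin{thm}\label{key}
There are $\sigma\in(0,\frac12]$, depending only on $n$, and $C'$, depending on the initial data, such that on $M\times[0,T)$
\[
|\Ao|\le C'(1+|H|)^{1-\sigma}e^{-\sigma t},\qquad |\nabla A|\le C'(1+|H|)^{2-\sigma}e^{-\sigma t}.
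\]
\end{thm}

The geometric input is the following lemma.

\begin{lm}\label{hess}
The sectional curvatures of $M_t$ are at least $cW$, and
\[
|\nabla^2A|^2\ge cW^2|\Ao|^2 .
\]
\end{lm}

\begin{proof}
In any orthonormal frame, Cauchy--Schwarz gives
\[
\frac{H^2}{n-1}\le(h_{11}+h_{22})^2+\sum_{i\ge3}h_{ii}^2\le|A|^2+2(h_{11}h_{22}-h_{12}^2).
\]
Note that $\alpha_n<\frac1{n-1}$. By the Gauss equation and \eqref{pinch}, the sectional curvature $K_{12}$ satisfies, for small $\varepsilon_0$,
\[
K_{12}\ge1-C\varepsilon_0+\frac12\Big(\frac1{n-1}-\alpha_n\Big)H^2-\frac12\ge cW .
\]
Now choose the frame so that $h_{ij}=\lambda_i\delta_{ij}$ at the given point. For $i\ne j$ the Ricci identity gives, without summation,
\[
|\nabla_i\nabla_jh_{ij}-\nabla_j\nabla_ih_{ij}|=K_{ij}|\lambda_i-\lambda_j| .
\]
Square, sum over $i<j$, and use $\sum_{i<j}(\lambda_i-\lambda_j)^2=n|\Ao|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
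Write $P=|\nabla A|^2$. By Lemma \ref{preserve},
\[
|V|+1\le CW,\qquad |\nabla W|^2\le CWP .
\]
From \eqref{eH}, \eqref{eA}, Lemma \ref{kato} with $a=\frac1n$, and $n\kappa\ge n-1$, we get
\begin{equation}\label{eAo}
\Lc|\Ao|^2\le-cP+V|\Ao|^2+Ce^{-t}W .
\end{equation}
By Theorem \ref{background}, $\mathcal E_1\le Ce^{-t}(|\nabla A|+W)+C'e^{-t}$. So \eqref{ek} and Young's inequality give
\begin{equation}\label{eP}
\Lc P\le-2|\nabla^2A|^2+CWP+C'e^{-t}W .
\end{equation}

\textit{Step 1.} Put $B=W^{-1}\nabla W\otimes\nabla A$. The quotient rule reads
\[
\Lc\frac PW=\frac{\Lc P}W-\frac{P\,\Lc W}{W^2}+\frac4W\langle\nabla^2A,B\rangle-\frac2W|B|^2 .
\]
Inserting \eqref{eP} and \eqref{eW}, we find
\[
\Lc\frac PW\le-\frac2W|\nabla^2A-B|^2-c\frac{P^2}{W^2}+CP+C'e^{-t}.
\]
Since $|B|^2\le CP^2/W$, the two negative terms together are at most
\[
-\frac cW\big(|\nabla^2A-B|^2+|B|^2\big)\le-\frac c{2W}|\nabla^2A|^2 .
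\]
Lemma \ref{hess} therefore yields
\begin{equation}\label{eG}
\Lc\frac PW\le-cW|\Ao|^2+CP+C'e^{-t}.
\end{equation}

\textit{Step 2.} Let $U=|\Ao|^2+\eta P/W$ with $0<\eta\le1$. By \eqref{eAo}, \eqref{eG} and $|V|P/W\le CP$,
\[
\Lc U\le VU-c\eta W|\Ao|^2-(c-C\eta)P+C'e^{-t}W .
\]
Fix $\eta=\eta(n)$ so that $C\eta\le c/2$. Then, for some $c_1=c_1(n)>0$,
\begin{equation}\label{eU}
\Lc U\le(V-2c_1W)U+C'e^{-t}W .
\end{equation}

\textit{Step 3.} Choose $\sigma=\sigma(n)\in(0,\frac12]$ with $\sigma(|V|+2)\le c_1W$, and let
\[
\Phi=\Lambda e^{-2\sigma t}W^{1-\sigma}.
\]
By \eqref{eW} and the concavity of $x\mapsto x^{1-\sigma}$,
\[
\Lc\Phi\ge\big((1-\sigma)V-2\sigma\big)\Phi\ge(V-2c_1W)\Phi+c_1W\Phi .
\]
Since $W\ge\theta$ and $2\sigma\le1$, we can take $\Lambda$ so large that $c_1\Phi\ge C'e^{-t}$ everywhere, with $C'$ as in \eqref{eU}, and $\Phi\ge U$ at $t=0$. Then
\[
\Lc(U-\Phi)\le(V-2c_1W)(U-\Phi).
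\]
The maximum principle gives $U\le\Phi$ on $M\times[0,T)$, and both estimates follow.
\end{proof}

\section{Convergence of the hypersurface}

We now deduce Theorem \ref{main} from Theorem \ref{key}. In this section all constants may depend on the initial data. The functions $H_{\max}(t)$ and $H_{\min}(t)$ are locally Lipschitz, and differential inequalities for such functions are meant almost everywhere.

\begin{proof}[Proof of Theorem \ref{main}]
We first find the asymptotic behavior of $A$ and $\nabla A$ in each case.

\medskip
\textbf{Case 1}: $T<\infty$. Put $\rho=\sqrt{2n(T-t)}$ and $\mu=\max_{M_t}|H|$. If $|A|$ were bounded, \eqref{ek} and induction would give $\Lc|\nabla^kA|^2\le C_k(|\nabla^kA|^2+1)$ for each $k$. All derivatives of $A$ would then be bounded, and the flow would extend past $T$. So $y=1+\max_{M_t}|A|^2$ is unbounded. Since $y'\le Cy^2$ by \eqref{eA}, we get $y\ge c/(T-t)$. Thus $\mu\ge c/\rho$ for $t$ near $T$, and in particular $\mu\to\infty$.

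Let $D>0$ be a constant, and consider the intrinsic ball of radius $D/\mu$ about a point where $|H|=\mu$. For $t$ near $T$, Theorem \ref{key} shows that on this ball
\[
|H|\ge(1-CD\mu^{-\sigma})\mu\ge\mu/2 .
\]
By Lemma \ref{hess} the sectional curvature there is at least $c\mu^2$, with $c$ independent of $D$. Fix $D>\pi/\sqrt c$. By Myers' argument no geodesic of length $D/\mu$ from the center is minimizing, so the ball is all of $M$. After replacing $\nu$ by $-\nu$ if necessary, we have for $t$ near $T$
\begin{equation}\label{ratio}
\operatorname{diam}(M,g(t))\le C\rho,\qquad H_{\min}\ge(1-C\rho^\sigma)H_{\max}>0 .
\end{equation}

Now \eqref{eH} and Theorem \ref{key} give $\Lc H=(\frac1n+O(\rho^\sigma))H^3$. Hence
\[
(H_{\max}^{-2})'\ge-\frac2n-C\rho^\sigma,\qquad (H_{\min}^{-2})'\le-\frac2n+C\rho^\sigma .
\]
Both $H_{\max}^{-2}$ and $H_{\min}^{-2}$ tend to $0$ as $t\to T$. Integrating from $t$ to $T$ gives $\rho H_{\max}\ge n-C\rho^\sigma$ and $\rho H_{\min}\le n+C\rho^\sigma$. By \eqref{ratio}, $\rho H=n+O(\rho^\sigma)$, and Theorem \ref{key} yields
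\begin{equation}\label{case1}
|\rho A-g|+\rho^2|\nabla A|\le C\rho^\sigma .
\end{equation}

The speed $H=O(1/\rho)$ is integrable in time and the diameter tends to $0$. So $X(\cdot,t)$ converges uniformly to a point $p$. We work in normal coordinates of $\bar g(T)$ at $p$. Differentiating $\bar g(\nu,\nu)=1$ and $\bar g(\nu,\partial_iX)=0$ in time gives
\[
|\partial_t\nu|\le C(|\nabla H|+|H|+1)\le C\rho^{\sigma-2}.
\]
Since $\rho'=-n/\rho$, it follows that $\nu=\nu_T+O(\rho^\sigma)$ for some map $\nu_T$ from $M$ to the unit sphere of $\mathbb R^{n+1}$. Therefore
\[
X(\cdot,t)=\int_t^TH\nu\,dt'=\rho\,\nu_T+O(\rho^{1+\sigma}),
\]
and $X/\rho$ converges uniformly to $\nu_T$.

\medskip
\textbf{Case 2}: $T=\infty$. By Lemma \ref{hess} and Myers' theorem the diameter of $(M,g(t))$ is bounded. By Theorem \ref{key}, $|\nabla\arctan H|\le Ce^{-\sigma t}$. So the oscillation of $\arctan H$ on $M_t$ is at most $Ce^{-\sigma t}$.

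The right side of \eqref{eH} is at most $C_0e^{-t}(1+|H|)$ for some constant $C_0$, and $n\kappa\ge\frac32$. Consider times so large that $C_0e^{-t}\le\frac12$. At points where $H\ge C_0e^{-t}$ we then have
\[
\Lc H\ge\frac{H^3}n+H-C_0e^{-t}\ge\frac{H^3}n .
\]
If $H_{\min}>C_0e^{-t}$ at one such time, this inequality would persist, and $H_{\min}'\ge H_{\min}^3/n$ would force $T<\infty$. Hence $H_{\min}\le C_0e^{-t}$, and in the same way $H_{\max}\ge-C_0e^{-t}$. With the oscillation bound this gives $|H|\le Ce^{-\sigma t}$. By Theorem \ref{key},
\begin{equation}\label{case2}
|A|+|\nabla A|\le Ce^{-\sigma t}.
\end{equation}
In particular the speed is integrable, and $X(\cdot,t)$ converges uniformly to a map $X_\infty$.

\medskip
\textbf{Smooth convergence.} We treat both cases together, setting $\rho=1$ in Case 2. Let
\[
s=\int_0^t\rho^{-2}\,dt',\qquad \tilde g=\rho^{-2}g,\qquad u_k=\rho^{2k+2}|\nabla^kA|^2 .
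\]
In Case 1, $\rho$ is a constant multiple of $e^{-ns}$. In either case, \eqref{case1}, \eqref{case2} and Theorem \ref{background} provide $\gamma>0$ such that
\[
u_0\le C,\qquad u_1\le Ce^{-2\gamma s},\qquad \rho^{l+2}|\nb^lE|\le C_le^{-\gamma s}\quad(l\ge0).
\]
We have $\partial_s-\tilde\Delta=\rho^2\Lc$, and $\rho$ is nonincreasing. If $u_1,\dots,u_{k-1}$ are $O(e^{-2\gamma s})$, then multiplying \eqref{ek} by $\rho^{2k+4}$ gives
\[
(\partial_s-\tilde\Delta)u_k\le-2u_{k+1}+C_k\sqrt{u_k}\,\big(\sqrt{u_k}+e^{-\gamma s}\big).
\]
By Lemma \ref{induct}, $u_k=O(e^{-2\gamma s})$ for all $k\ge1$. These bounds, with \eqref{case1} or \eqref{case2}, show that
\[
\partial_s\tilde g=-2HA-2S|_{TM}-2\rho\rho'\tilde g
\]
decays exponentially in $s$ with all its derivatives, measured in $\tilde g$. (Here $\rho\rho'=-n$ in Case 1 and $\rho\rho'=0$ in Case 2.) Thus $\tilde g$ converges in $C^\infty$ to a metric $\tilde g_\infty$.

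The maps $X/\rho$ in Case 1, and $X$ in Case 2, are isometric immersions of $(M,\tilde g)$. Their target metrics converge smoothly: to the Euclidean metric on compact sets in Case 1, and to $\bar g_\infty$ in Case 2. Their second fundamental forms are bounded with all covariant derivatives. The Gauss--Weingarten equations then bound, inductively, all derivatives of these maps in fixed charts. So the uniform convergence obtained above is $C^\infty$ convergence, and the limit is an isometric immersion of $(M,\tilde g_\infty)$.

In Case 1 the limit $\nu_T$ takes values in the unit sphere. It is therefore a covering of $S^n$, and so a diffeomorphism, since $n\ge2$. This is alternative (1).

In Case 2 the limit $X_\infty$ is totally geodesic by \eqref{case2}. Its lift to the universal covers $\tilde M\to\tilde N$ is a covering of an equator of the round sphere $\tilde N$, hence an isometry onto that equator. Every deck transformation of $\tilde M$ is the restriction of one of $\tilde N$ that preserves the equator and its unit normal. The latter fixes a pole, so it is the identity. Thus $M=\tilde M$ is a round sphere, and alternative (2) holds.
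\end{proof}

\begin{rem}
The constants in \eqref{pinch} entered only through \eqref{adm} and $\alpha_n<\frac1{n-1}$. The same proof therefore applies under $|A|^2\le aH^2+b$, with $\varepsilon_0$ depending also on $a$ and $b$, whenever $a<\frac1{n-1}$ and $b<2$ for $n\ge3$, or $a<\frac34$ and $b<\frac43$ for $n=2$. One first increases $a$ and $b$ within these ranges until \eqref{adm} holds. For the round background this reproves Huisken's theorem \cite{Hu4} under the conditions $|A|^2<\frac1{n-1}H^2+2$ for $n\ge3$ and $|A|^2<\frac34H^2+\frac43$ for $n=2$.
\end{rem}

\end{document}
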